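# Universal Schubert Polynomials by Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fulton's theorem that universal double Schubert polynomials are the formulas for degeneracy loci of arbitrary maps of vector bundles. The polynomials are identified by their values on direct sums of line bundles, using Lagrange interpolation.

## 1. Introduction

The purpose of this note is to give an elementary proof of the degeneracy locus theorem of Fulton [F3, Theorem 3.7]. That theorem concerns a sequence of vector bundles and arbitrary maps

$$F_1\to F_2\to\dots\to F_n\to E_n\to\dots\to E_2\to E_1 \tag{1}$$

on a scheme $X$, where subscripts denote ranks. For $w\in S_{n+1}$, set $r_w(p,q)=\#\{i\le p \mid w(i)\le q\}$, and let

$$\Omega_w=\{x\in X\mid \operatorname{rank}(F_q(x)\to E_p(x))\le r_w(p,q)\ \text{ for all } p,q\}, \tag{2}$$

with the scheme structure given by minors. The theorem says that the formula for $\Omega_w$ is the universal double Schubert polynomial $\mathfrak S_w(c,d)$, evaluated at $c_i(k)=c_i(E_k)$ and $d_i(k)=c_i(F_k)$. It also allows some of the bundles to be omitted.

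The proof in [F3] starts from the theorem of [F2], where the maps on the left are injective and those on the right are surjective. It inserts a bundle in the middle of (1), builds a birational model of $\Omega_w$ in a flag bundle, and pushes its class forward by a Gysin formula, once for each half of (1). The K-theory version in [B-K-T-Y2] uses the same construction. The quiver formulas of [B-F], [K-M-S] and [B-F-R] give the class in other forms, which must then be compared with $\mathfrak S_w(c,d)$. In [B-F] and [B-K-T-Y1] the comparison is made by means of Fulton's theorem.

Our proof uses no flag bundles, birational models or Gysin formulas, and it does not assume the theorem of [F2]. For formal reasons, *some* polynomial is a formula for $\Omega_w$. It must vanish when all the bundles from $F_q$ to $E_p$ share more than $r_w(p,q)$ Chern roots, since the locus can then be made empty. These vanishing conditions and one nonzero value determine the polynomial. Now $\mathfrak S_w(c,d)$ is, by its definition, linear in the Chern polynomial of each bundle. Lagrange interpolation therefore reduces its vanishing to an elementary property of ordinary double Schubert polynomials. Section 2 contains this algebra, and Section 3 deduces the theorem.

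Determining a class by such conditions is the method of restriction equations of Fehér and Rimányi. They applied it to quivers in [F-R1] and to ordinary double Schubert polynomials in [F-R2]. The closest earlier argument is that of Buch, Fehér and Rimányi [B-F-R], who verify the equations for the component formula of [K-M-S]. The uniqueness in Proposition 2.4 is an instance of this method. We prove it by a divisibility argument, modeled on the usual one for equivariant Schubert classes (cf. [K-T]). What appears to be new is the verification of the equations directly from the definition of $\mathfrak S_w(c,d)$.

As in [F3], we quote from [L-M] that the universal loci are Cohen–Macaulay varieties of the expected codimension. This is what gives a formula its usual meaning in intersection theory. The Cohen–Macaulay property plays no part in identifying the polynomial.

## 2. A Characterization of Universal Schubert Polynomials

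Let $l(w)$ be the length of $w\in S_{n+1}$, let $w_0$ be the longest permutation, and let $s_k=(k,k+1)$. The double Schubert polynomials [M] are given by

$$\mathfrak S_{w_0}(x,y)=\prod_{i+j\le n+1}(x_i-y_j),\qquad \mathfrak S_w=\partial_k\mathfrak S_{ws_k}\quad\text{if } w(k)<w(k+1),$$

where $\partial_kP=(P-s_kP)/(x_k-x_{k+1})$ and $s_k$ interchanges $x_k$ and $x_{k+1}$. By [L-S], the polynomial $\mathfrak S_w(x)=\mathfrak S_w(x,0)$ has a unique integral expansion $\sum a_{i_1\dots i_n}\prod_k e_{i_k}(x_1,\dots,x_k)$ in elementary symmetric polynomials, with $0\le i_k\le k$.

Take variables $c_i(k)$ and $d_i(k)$ of degree $i$, for $1\le i\le k\le n$, and set $c_0(k)=d_0(k)=1$. Fulton's definitions are

$$\mathfrak S_w(c)=\sum a_{i_1\dots i_n}\,c_{i_1}(1)\cdots c_{i_n}(n),\qquad \mathfrak S_w(c,d)=\sum(-1)^{l(v)}\mathfrak S_u(c)\,\mathfrak S_v(d), \tag{3}$$

the second sum being over $u,v$ with $v^{-1}u=w$ and $l(u)+l(v)=l(w)$.

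Collect the variables into polynomials

$$f_k(t)=\sum_i(-1)^ic_i(k)\,t^{k-i},\qquad g_k(t)=\sum_i(-1)^id_i(k)\,t^{k-i}.$$

Each term of $\mathfrak S_w(c,d)$ contains exactly one coefficient, possibly the leading one, of each $f_k$ and each $g_k$. So $\mathfrak S_w(c,d)$ is a *multilinear* function of $f_1,\dots,f_n,g_1,\dots,g_n$. The classical Cauchy formula [M, (6.3)] says that

$$\mathfrak S_w(c,d)=\mathfrak S_w(x,y)\quad\text{when}\quad f_k=\prod_{i\le k}(t-x_i),\ \ g_k=\prod_{i\le k}(t-y_i)\ \text{ for all } k. \tag{4}$$

Apart from its degree $l(w)$, these are the only properties of $\mathfrak S_w(c,d)$ that we use.

Given ranks $n_1,\dots,n_m$, a *lacing* $M$ is a family of intervals $I_\alpha\subset\{1,\dots,m\}$, called *strands*, such that each position $i$ lies in exactly $n_i$ strands (cf. [A-DF]). We ignore empty strands and the order of the strands. For $i\le j$, let $M(i,j)$ be the number of strands containing $[i,j]$; this is $0$ if $i=0$ or $j=m+1$.

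Following [Z], say that $[a,b]$ *precedes* $[a',b']$ if $a<a'\le b+1\le b'$. Two intervals are *linked* if one precedes the other. Equivalently, their union is an interval and neither contains the other. Let $\lambda(M)$ be the number of linked pairs of strands of $M$.

The first lemma is a combinatorial form of the standard comparison of Ext groups for quiver representations.

**Lemma 2.1.** *Let $M\ne N$ be lacings for the same ranks, with $M(i,j)\le N(i,j)$ for all $i\le j$. Then $\lambda(M)>\lambda(N)$.*

*Proof.* Let $\lambda(M,N)$ count the pairs in which a strand of $M$ precedes a strand of $N$. Let $1\le i<j\le m$. A strand precedes $[i+1,j]$ exactly when it contains $i$ but not $j$, and $M$ has $n_i-M(i,j)$ such strands. Likewise $[i,j-1]$ precedes $n_j-M(i,j)$ strands of $M$. Hence

$$\lambda(M)=\lambda(M,M)\ge\lambda(N,M)\ge\lambda(N,N)=\lambda(N),$$

and the first inequality is strict if $M$ has a strand $[i+1,j]$ with $M(i,j)<N(i,j)$.

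For $0\le i<j\le m$, the number of strands of $M$ equal to $[i+1,j]$ is

$$M(i+1,j)-M(i+1,j+1)-M(i,j)+M(i,j+1). \tag{5}$$

Since $M\ne N$, there is therefore a pair with $M(i,j)<N(i,j)$, and necessarily $i<j$. For the lexicographically last such pair, (5) is larger for $M$ than for $N$, so it is positive. ∎

For the rest of this section the positions are the $2n$ terms of (1), with their ranks. Write $r_M(p,q)$ for the number of strands containing both $F_q$ and $E_p$. Attach a variable $z_\alpha$ to each strand $I_\alpha$. For $P\in\mathbb Z[c,d]$, let $P|_M\in\mathbb Z[z]$ be the result of the substitution

$$f_k=\prod_{\alpha:\,E_k\in I_\alpha}(t-z_\alpha),\qquad g_k=\prod_{\alpha:\,F_k\in I_\alpha}(t-z_\alpha). \tag{6}$$

**Lemma 2.2.** *If $P\ne0$, there is a lacing $M$ with $P|_M\ne0$ and $\lambda(M)\le\deg P$.*

*Proof.* If all strands are single positions, then $P|_M\ne0$, by the algebraic independence of elementary symmetric polynomials. Among all $M$ with $P|_M\ne0$, choose one that maximizes $\sum|I_\alpha|^2$.

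Suppose $I_\alpha$ and $I_\beta$ are linked. Replacing them by their union and intersection gives a lacing $M'$ with a larger sum of squares, so $P|_{M'}=0$. The substitutions (6) for $M$ and $M'$ agree when $z_\alpha=z_\beta$. So $z_\alpha-z_\beta$ divides $P|_M$. Thus $P|_M$ has $\lambda(M)$ pairwise nonproportional linear factors. ∎

A permutation $w$ determines a lacing $M_w$ with strands

$$I_j=\{F_q\mid q\ge j\}\cup\{E_p\mid p\ge w^{-1}(j)\},\qquad 1\le j\le n+1,$$

and $r_{M_w}=r_w$. We also use two diagrams in $\{1,\dots,n\}^2$:

$$D(w)=\{(p,q)\mid w(p)>q,\ w^{-1}(q)>p\},$$

$$D'(w)=\{(p,q)\mid w(p+1)\le q,\ w^{-1}(q+1)\le p\}.$$

The union of any two strands of $M_w$ is an interval. Let $j<k$. If $w^{-1}(j)<w^{-1}(k)$, then $I_j\supset I_k$. Otherwise, for $(p,q)=(w^{-1}(j)-1,\,k-1)$,

$$F_q\in I_j\smallsetminus I_k,\qquad E_p\in I_k\smallsetminus I_j,\qquad (p,q)\in D'(w). \tag{7}$$

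So linked pairs correspond to inversions, and $\lambda(M_w)=l(w)$.

Set

$$\Delta_w(y)=\prod_{(p,q)\in D(w)}(y_{w(p)}-y_q)=\prod_{i<j,\ w(i)>w(j)}(y_{w(i)}-y_{w(j)}).$$

The next lemma is well known. We include the induction indicated in [B-F-R, §3].

**Lemma 2.3.** *For $u\in S_{n+1}$, let $\sigma_w(u)$ be the value of $\mathfrak S_w(x,y)$ at $x_i=y_{u(i)}$. Then $\sigma_w(u)=0$ unless $r_u\le r_w$, and $\sigma_w(w)=\Delta_w(y)$.*

*Proof.* Use descending induction on $l(w)$. The product $\sigma_{w_0}(u)$ vanishes unless $u(i)\ge n+2-i$ for all $i$. In that case $u=w_0$ and the product is $\Delta_{w_0}(y)$.

If $w(k)<w(k+1)$ and $v=ws_k$, then

$$(y_{u(k)}-y_{u(k+1)})\,\sigma_w(u)=\sigma_v(u)-\sigma_v(us_k).$$

If $\sigma_w(u)\ne0$, then $r_u\le r_v$ or $r_{us_k}\le r_v$. Either way $r_u(p,q)\le r_w(p,q)$ for $p\ne k$. Since $w(k)<w(k+1)$, we also have

$$r_u(k,q)\le\min\bigl(r_w(k-1,q)+1,\ r_w(k+1,q)\bigr)=r_w(k,q).$$

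Finally $\sigma_v(w)=0$, because $r_w(k,w(k))>r_v(k,w(k))$. So $\sigma_w(w)=\Delta_v(y)/(y_{w(k+1)}-y_{w(k)})=\Delta_w(y)$. ∎

**Proposition 2.4.** *The polynomial $\mathfrak S_w(c,d)$ is the unique $P\in\mathbb Z[c,d]$ of degree at most $l(w)$ such that*

(i) *$P|_M=0$ whenever $r_M(p,q)>r_w(p,q)$ for some $p,q$;*

(ii) *$P|_{M_w}=\Delta_w(z)$.*

*Proof.* Suppose two solutions have a nonzero difference. Applying Lemma 2.2 to it gives a lacing $M$ with $\lambda(M)\le l(w)=\lambda(M_w)$, where $M\ne M_w$ by (ii) and $r_M\le r_w$ by (i). For two positions in the same half of (1), $M(i,j)\le\min(n_i,n_j)=M_w(i,j)$. So $M(i,j)\le M_w(i,j)$ for all $i\le j$, contradicting Lemma 2.1.

That $\mathfrak S_w(c,d)$ satisfies (ii) follows from (4) and Lemma 2.3.

For (i), make the substitution (6). Let $R$ be the set of variables of the strands containing both $F_q$ and $E_p$. Each element of $R$ is a root of $f_p,\dots,f_n$ and of $g_q,\dots,g_n$. Enlarge $R$ to a set $Z$ of $n+1$ variables. For a subset $K\subset Z$ with $k+1$ elements, and $f$ of degree at most $k$, Lagrange's formula reads

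$$f(t)=\sum_{z\in K}f(z)\prod_{z'\in K\smallsetminus\{z\}}\frac{t-z'}{z-z'}.$$

Expand $f_n$ in this way, with $K=Z$. In the term indexed by an element $x_{n+1}\in Z$, expand $f_{n-1}$ with $K=Z\smallsetminus\{x_{n+1}\}$, and continue down to $f_1$. Do the same for $g_n,\dots,g_1$. By multilinearity and (4),

$$\mathfrak S_w(c,d)|_M=\sum_{x,\,y}\mathfrak S_w(x,y)\prod_{k=1}^n\frac{f_k(x_{k+1})\,g_k(y_{k+1})}{\prod_{i\le k}(x_{k+1}-x_i)(y_{k+1}-y_i)}, \tag{8}$$

where $x=(x_1,\dots,x_{n+1})$ and $y=(y_1,\dots,y_{n+1})$ run over all orderings of $Z$.

The product in (8) vanishes unless $R$ is contained in both $\{x_1,\dots,x_p\}$ and $\{y_1,\dots,y_q\}$. If it is, write $x_i=y_{u(i)}$. Then $r_u(p,q)\ge|R|>r_w(p,q)$, so $\mathfrak S_w(x,y)=0$ by Lemma 2.3. Thus every term of (8) is zero. ∎

*Remark 2.5.* If $w(n+1)\ne n+1$, then $r_w(n,n)=n-1$. Take $n$ strands equal to $\{F_n,E_n\}$, and let the others be single positions. Then (i) says that $\mathfrak S_w(c,d)=0$ when $f_n=g_n$. This is the vanishing in [B-K-T-Y1, Proposition 1], where it is deduced from Fulton's theorem by exhibiting an empty locus. We will use empty loci to argue in the opposite direction.

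## 3. The Formula for the Degeneracy Loci

Let $X$ be a pure-dimensional scheme of finite type over an arbitrary field. Fix $w\in S_{n+1}$, put $l=l(w)$, and let $A$ and $B$ be nonempty subsets of $\{1,\dots,n\}$ with $D'(w)\subset A\times B$. Here $n$ may be taken as large as we like. Suppose we are given a sequence

$$V_1\to V_2\to\dots\to V_m \tag{9}$$

of bundles on $X$, consisting of $F_q$ for $q\in B$ in increasing order, followed by $E_p$ for $p\in A$ in decreasing order. As before, $F_q$ has rank $q$ and $E_p$ has rank $p$. Define $\Omega_w$ by the conditions (2) for $(p,q)\in A\times B$.

We first recall what a formula for $\Omega_w$ means. Let $H$ be the total space of $\bigoplus\operatorname{Hom}(V_i,V_{i+1})$, and let $\widetilde\Omega_w\subset H$ be the locus for the tautological maps. The given maps form a section $s\colon X\to H$, with $s^{-1}(\widetilde\Omega_w)=\Omega_w$.

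The theorem of Lakshmibai and Magyar [L-M], with the dimension formula of [A-DF], is as follows (see [B-F, §2.1]). *Let $W_1,\dots,W_m$ be vector spaces over a field, and $M$ a lacing for their dimensions. The minors of size $M(i,j)+1$ of the composites $W_i\to W_j$ define a reduced, irreducible, Cohen–Macaulay subscheme of $\bigoplus\operatorname{Hom}(W_i,W_{i+1})$, of codimension*

$$\sum_{i<j}\bigl(M(i,j-1)-M(i,j)\bigr)\bigl(M(i+1,j)-M(i,j)\bigr).$$

This sum is $\lambda(M)$, since its $(i,j)$ term counts the pairs in which a strand ending at $j-1$ precedes one beginning at $i+1$. Apply the theorem to the restriction of $M_w$ to the positions present in (9). By (7), this restriction still has exactly $l$ linked pairs. So $\widetilde\Omega_w$ has pure codimension $l$ in $H$, and the projection $\pi\colon\widetilde\Omega_w\to X$ is locally trivial, with a Cohen–Macaulay variety as fiber. Define

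$$\boldsymbol\Omega_w=s^![\widetilde\Omega_w]\in A_{\dim X-l}(\Omega_w).$$

This class has the following standard properties [F1, §§7.1, 14.3, 17], [F-P, App. A], none of which involves a polynomial.

(a) It is the value on $[X]$ of the bivariant class $s^!\pi^*\in A^l(\Omega_w\to X)$. So it is compatible with proper pushforward and with flat and l.c.i. pullback.

(b) If $\dim\Omega_w=\dim X-l$, each component of $\Omega_w$ occurs in $\boldsymbol\Omega_w$ with a coefficient between $1$ and its multiplicity in $[\Omega_w]$.

(c) If $\operatorname{depth}(\Omega_w,X)=l$, then $\boldsymbol\Omega_w=[\Omega_w]$. Indeed, a local free resolution of $\mathcal O_{\widetilde\Omega_w}$ of length $l$ then stays exact on pulling back by $s$, so the equations of $s(X)$ form a regular sequence on $\widetilde\Omega_w$. This applies when $X$ is Cohen–Macaulay and $\Omega_w$ has codimension $l$.

To say that a polynomial $P$ in the Chern classes is the formula for $\Omega_w$ means that this class maps to $P\cap[X]$ in $A_{\dim X-l}(X)$. That follows, on applying $s^*$, from

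$$[\widetilde\Omega_w]=P\cap[H]\quad\text{in }A_{\dim H-l}(H). \tag{10}$$

The existence of such a $P$ is a general fact of equivariant intersection theory (cf. [E-G]).

**Lemma 3.1.** *There is an integer polynomial $P$, homogeneous of degree $l$ in the $c_i(p)$, $p\in A$, and the $d_i(q)$, $q\in B$, such that (10) holds for all $X$ and all bundles of the given ranks.*

*Proof.* Let $N=n+l$, and let $G$ be the product of the Grassmannians $\operatorname{Gr}(\operatorname{rank}V_i,N)$. Form $H_G$ from the tautological subbundles on $G$. Their Chern classes generate $A^*(H_G)=A^*(G)$, so we can choose $P$ for which (10) holds on $H_G$.

For any $X$, let $U\subset\bigoplus\operatorname{Hom}(V_i,\mathcal O_X^N)$ be the open set where all the maps are injective. Then $U$ is also the bundle over $X\times G$ of isomorphisms from the $V_i$ to the tautological bundles. So $U\to G$ is flat, and (10) holds on $H_G\times_GU=H\times_XU$ by flat pullback. The complement of $U$ has codimension at least $N-n+1>l$. Hence the pullback from $H$ to $H\times_XU$ is bijective on classes of codimension $l$ [F1, Prop. 1.8, Thm. 3.3], and (10) holds on $H$. ∎

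The next observation, stated in [F3, Remark 3.11], is needed only when bundles are omitted.

**Lemma 3.2.** *For a complete sequence (1), the scheme $\Omega_w$ is defined by the conditions with $(p,q)\in D'(w)$.*

*Proof.* Let $J(p,q)$ be the ideal of minors of size $r_w(p,q)+1$ of $F_q\to E_p$. Suppose $w(p+1)>q$, so that $r_w(p,q)=r_w(p+1,q)$. If $p<n$, the map factors through $E_{p+1}$, and $J(p,q)\subset J(p+1,q)$. If $p=n$, then $r_w(p,q)=q$ and $J(p,q)=0$. In the same way, if $w^{-1}(q+1)>p$, then $J(p,q)$ is zero or lies in $J(p,q+1)$. Conclude by descending induction on $p+q$. ∎

**Theorem 3.3** (Fulton). *If $D'(w)\subset A\times B$, then $\mathfrak S_w(c,d)$ involves only the $c_i(p)$ with $p\in A$ and the $d_i(q)$ with $q\in B$. Evaluated at $c_i(p)=c_i(E_p)$ and $d_i(q)=c_i(F_q)$, it satisfies (10), and so is the formula for $\Omega_w$.*

*Proof.* Both assertions will follow from Proposition 2.4, once we check that the polynomial $P$ of Lemma 3.1 satisfies (i) and (ii). By Lemma 3.2, a complete sequence (1) has the same degeneracy scheme as its subsequence (9). So for any complete sequence, $P\cap[X]$ is zero if $\Omega_w$ is empty. By (b), it is $[\Omega_w]$ if $\Omega_w$ is reduced of codimension $l$.

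Let $M$ be a lacing for (1). Let $Y$ be a product of copies of $\mathbb P^l$, one for each strand $I_\alpha$, and let $L_\alpha$ be the pullback of $\mathcal O(1)$ from the corresponding factor. The monomials of degree $l$ in the classes $z_\alpha=c_1(L_\alpha)$ are linearly independent in $A^l(Y)$. At each position of (1), place the direct sum of those $L_\alpha$ whose strands contain that position. Let each map be the identity on common summands and zero on the rest.

The value of $P$ on these bundles is $P|_M$, and $F_q\to E_p$ has constant rank $r_M(p,q)$. If some $r_M(p,q)>r_w(p,q)$, then $\Omega_w$ is empty, so $P|_M=0$. This is (i).

Now take $M=M_w$. Then

$$F_q=L_1\oplus\dots\oplus L_q,\qquad E_p=L_{w(1)}\oplus\dots\oplus L_{w(p)}.$$

The matrix of $F_n\to E_n$ has ones in the places $(i,w(i))$ and zeros elsewhere, and $F_q\to E_p$ is its upper left $p\times q$ corner. Pull these bundles back to the total space of

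$$T=\bigoplus_{(p,q)\in D(w)}\operatorname{Hom}(L_q,L_{w(p)}),$$

and put the tautological section $t_{pq}$ in place $(p,q)$ of the matrix, for each $(p,q)\in D(w)$.

We claim that the scheme $\Omega_w\subset T$ is the zero section. It contains the zero section, where the ranks are $r_w(p,q)$. Conversely, let $(p,q)\in D(w)$. Modulo the $t_{ij}$ with $i+j<p+q$, the nonzero entries of the upper left $p\times q$ corner are $t_{pq}$ and $r_w(p,q)$ ones. No two of them share a row or column, so $\pm t_{pq}$ is a minor of size $r_w(p,q)+1$. By induction on $p+q$, every $t_{pq}$ lies in the ideal of $\Omega_w$, which proves the claim.

Since $T$ has rank $l$, we conclude that $P|_{M_w}=c_l(T)=\Delta_w(z)$ in $A^l(T)=A^l(Y)$. This is (ii). ∎

*Remark 3.4.* Suppose the maps $F_{i-1}\to F_i$ in (1) are inclusions of subbundles and the maps $E_i\to E_{i-1}$ are surjective. Then (4) turns the theorem into the formula $\mathfrak S_w(x,y)$ of [F2], with $x_i=c_1(\operatorname{Ker}(E_i\to E_{i-1}))$ and $y_i=c_1(F_i/F_{i-1})$.

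*Remark 3.5.* For complex varieties, $\widetilde\Omega_w$ has a class in $H^{2l}(H,H\smallsetminus\widetilde\Omega_w)$, which $s$ pulls back to $H^{2l}(X,X\smallsetminus\Omega_w)$; see [F-P, App. A]. The proof of Lemma 3.1 works in cohomology with the same $P$, because the fibers of $U\to X$ are $2l$-connected. So the image of this class in $H^{2l}(X)$ is again $\mathfrak S_w(c,d)$.
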